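\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Characters of free products of infinite-dimensional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the extreme characters of an inductive limit of free products of compact quantum groups, where each factor is $U(n)$, $SO(n)$, $Sp(n)$ or the quantum permutation group $S_n^+$. Each is a time-ordered product of extreme characters of the factors along a unique ``colored path'', followed by a one-dimensional character. This extends the Edrei--Voiculescu theorem to noncommutative fusion rules. For $U(\infty)*U(\infty)$ the colors are the vertices of a Bass--Serre tree, so two factors already produce infinitely many noncommuting generators.
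\end{abstract}

\maketitle

\section{Introduction}

Let $G_\infty$ be the union of an increasing sequence of compact groups $G_n$. A \textit{character} of $G_\infty$ is a continuous, central, positive definite function which equals $1$ at the identity. The extreme characters correspond to the finite factor representations. They were found by Thoma \cite{tho} for the symmetric groups. For the unitary groups they are the functions $g\mapsto\prod F(z)$, where $z$ runs over the eigenvalues of $g$ and
\begin{equation*}
F(z)=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_i\frac{(1+\beta_i^+(z-1))(1+\beta_i^-(z^{-1}-1))}{(1-\alpha_i^+(z-1))(1-\alpha_i^-(z^{-1}-1))}.
\end{equation*}
This is the Edrei--Voiculescu theorem \cite{edr}, \cite{voi}, \cite{boy1}. Vershik and Kerov \cite{vk1}, \cite{vk2} showed that in both cases the extreme characters are the limits of normalized irreducible characters of $G_n$, see also \cite{oo1}. The orthogonal and symplectic groups are treated in \cite{boy2}, \cite{oo2}.

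A character is the same as a sequence of probability measures on the sets $\Irr(G_n)$ which is consistent under restriction. In this form the classification problem makes sense for compact quantum groups, and Sato \cite{sat} developed the corresponding general theory. It has been solved for $q$-deformations of the classical series \cite{gor}, \cite{cg}, \cite{sat}. All of these examples have commutative fusion rules. We know of no published solution for a sequence of quantum groups with noncommutative fusion rules.

In this paper we solve the problem for Wang's free products \cite{wang1}
\begin{equation*}
G_n=G_n^1*\dotsb*G_n^k,
\end{equation*}
where $k$ is finite and each factor is one of the sequences $U(n)$, $SO(n)$, $Sp(n)$, $S_n^+$. Here $S_n^+$ is the quantum permutation group \cite{wang2}. The irreducible representations of $G_n$ are words in those of the factors. Our first result is as follows (see Section \ref{sec:prelim} for the definitions):

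\begin{maintheorem}\label{thmA}
For a character $\chi$ of such a free product, the following conditions are equivalent:
\begin{enumerate}
\item $\chi$ is extreme.
\item $\chi$ is multiplicative.
\item $\chi$ is a limit of normalized irreducible characters.
\item $\chi$ is a limit of finite products of extreme characters of the factors.
\end{enumerate}
\end{maintheorem}

To list these characters we need some notation. Let $\Gamma_c$ be the group of one-dimensional representations of the factor $G_n^c$. It is $\Z$ for a unitary factor and trivial otherwise. Put $\Gamma=\Gamma_1*\dotsb*\Gamma_k$. A \textit{color} is an element $\kappa=h\Gamma_c$ of the disjoint union $\mc C=\bigsqcup_c\Gamma/\Gamma_c$, and $\iota_\kappa(x)=hxh^{-1}$ is the associated copy of a character $x$ of the factor $c$. Every extreme character of a factor is an element of $\Gamma_c$ times an element of an explicit monoid $K^0$, and $K^0$ carries an additive length $\ell$. Finally, if $a$ is the defining representation of a factor or its conjugate, let $X_a$ be its character minus its dimension.

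\begin{maintheorem}\label{thmB}
The extreme characters of the free product are in bijection with the following data:
\begin{itemize}
\item A number $L\geq0$ and a closed set $T\subset[0,L]$ containing $0$ and $L$.
\item For each component $J$ of $[0,L]\setminus T$, a color $\kappa_J$ and a character $\omega_J\in K^0$ of the corresponding factor, with $\ell(\omega_J)=|J|$.
\item Measurable functions $\rho_{\kappa,a}:T\to[0,1]$ with sum $1$, taken up to null sets.
\item An element $g\in\Gamma$.
\end{itemize}
The only constraint is that no point of $T$ lies in an open subinterval of $(0,L)$ on which a single color occurs. The character is the time-ordered product of the $\iota_{\kappa_J}(\omega_J)$ over the intervals $J$ and of $\exp\bigl(\sum\rho_{\kappa,a}(t)\iota_\kappa(X_a)\,dt\bigr)$ over $t\in T$, multiplied on the right by $g$.
\end{maintheorem}

The ordered product is constructed in Section \ref{sec:paths}. The sets of parameters $\alpha,\beta$ are thus distributed among the gaps of a closed set, which may be a Cantor set. The parameters $\gamma$ may in addition be spread continuously over that set.

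The theorem requires the characters of each factor. For $S_n^+$ we obtain them along the way, and Thoma's simplex is replaced by a half-line.

\begin{maintheorem}\label{thmC}
The extreme characters of the inductive limit of the quantum groups $S_n^+$ are $\exp(\gamma X_u)$, $\gamma\geq0$, where $u$ is the defining representation.
\end{maintheorem}

The closest earlier results that we know are combinatorial. Choi and Evans \cite{ce} found the boundary of a Markov chain of growing words in two letters, and Gnedin and Olshanski \cite{go} that of the graph of zigzag diagrams. In both cases the answer is a limit shape of long words. Without gaps, our ordered product is Chen's signature of an increasing path \cite{chen}, \cite{hl}. We use the reversed martingale method of Vershik and Kerov, and the multiplicativity criterion which goes back to Thoma and Voiculescu. The additional difficulty here is that letters disappear under restriction, after which their neighbors fuse or cancel. We do not treat factors equal to the classical symmetric groups, see Section \ref{sec:conclusion}.

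The paper is organized as follows. Section \ref{sec:prelim} collects the background. In Section \ref{sec:factor} we study long products of irreducible characters of one factor, and prove Theorem \ref{thmC}. Section \ref{sec:paths} introduces colored paths and their characters. In Section \ref{sec:words} we find all limits of words, and prove Theorem \ref{thmA}. In Section \ref{sec:unique} we recover the path from its character, which completes the proof of Theorem \ref{thmB}. Section \ref{sec:conclusion} contains some final comments.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Fusion algebras}
Let $G$ be a compact quantum group \cite{wor}, with trivial representation $\one$. Write $d_\alpha$ for the dimension of $\alpha\in\Irr(G)$. Let $\mc M(G)=\ell^1(\Irr G)$, with basis vectors $[\alpha]$ and product
\begin{equation*}
[\alpha][\beta]=\sum_\gamma\frac{N_{\alpha\beta}^\gamma d_\gamma}{d_\alpha d_\beta}[\gamma],
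\end{equation*}
where $N_{\alpha\beta}^\gamma$ is the multiplicity of $\gamma$ in $\alpha\otimes\beta$. This is a Banach algebra with unit $1=[\one]$. The set $P(G)$ of probability vectors is closed under products. A \textit{random component} of $\alpha\otimes\beta$ is a random element of $\Irr(G)$ with law $[\alpha][\beta]$. Note that $\|x-1\|=2(1-x(\one))$ for $x\in P(G)$.

Restriction along a morphism $H\to G$ gives a contractive unital homomorphism $\mc M(G)\to\mc M(H)$ which preserves probability vectors. If $G$ is a compact group, let $\varphi_\alpha$ be the character of $\alpha$ divided by $d_\alpha$, and put $\hat x=\sum_\alpha x(\alpha)\varphi_\alpha$. This identifies $P(G)$ with the set of characters of $G$ in the sense of the introduction.

\subsection{Towers}
A \textit{tower} is a sequence of compact quantum groups $G_n\subset G_{n+1}$. To avoid exceptional cases we take $n\geq9$. The four \textit{basic towers} are $U(n)$, $SO(n)$, $Sp(n)$ and $S_n^+$, with the inclusions $u\mapsto u\oplus1$. For $x\in\mc M(G_N)$ and $n\leq N$, write $x|_n$ for the restriction to $G_n$, and $\|x\|_n$ for its norm. The block diagonal morphisms $G_n\times G_n\to G_{2n}$ give homomorphisms $\delta:\mc M(G_{2n})\to\mc M(G_n\times G_n)$.

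\begin{definition}\hfill
\begin{enumerate}
\item A \textit{character} of the tower is a sequence $\chi=(\chi_n)$ with $\chi_n\in P(G_n)$ and $\chi_{n+1}|_n=\chi_n$. Characters are multiplied level by level.
\item Let $x_N\in P(G_N)$, where $N$ runs through an infinite set. We write $x_N\to\chi$ if $x_N|_n\to\chi_n$ in norm for every $n$. The sequence is \textit{tight} if $(x_N|_n)_N$ is relatively compact for every $n$.
\item $\chi$ is a \textit{limit of irreducible characters} if $[\alpha_N]\to\chi$ for some $\alpha_N\in\Irr(G_N)$.
\item $\chi$ is \textit{multiplicative} if $\delta\chi_{2n}=\chi_n\otimes\chi_n$ for every $n$.
\end{enumerate}
\end{definition}

A tight sequence has a subsequence which converges to a character. Products and limits of multiplicative characters are multiplicative. The next two statements are standard \cite{vk1}, \cite{oo1}, and we include the short proofs.

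\begin{lemma}\label{ergodic}\hfill
\begin{enumerate}
\item Every character is the mean of a random character which is almost surely a limit of irreducible characters.
\item If $\chi$ is extreme and $x_N\in P(G_N)$ are random with $\E x_N\to\chi$, then $x_N\to\chi$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By consistency there is a process $(\alpha_N)$ such that $\alpha_N$ has law $\chi_N$, and $[\alpha_N]|_n$ is the conditional law of $\alpha_n$ given $\alpha_N,\alpha_{N+1},\dotsc$. By reversed martingale convergence, $[\alpha_N]|_n$ converges almost surely to the conditional law $\xi_n$ of $\alpha_n$ given the tail. The convergence is in norm by Scheff\'e's lemma. Thus $\xi$ is a random character with mean $\chi$.

(2) By Markov's inequality the laws of $x_N|_n$ form a tight family of measures on $\ell^1$. Any limit in law is a random character $\xi$ with mean $\chi$. Since $\chi$ is extreme, $\E[\xi\mid B]=\chi$ for every event $B$ of positive probability. Hence $\xi=\chi$ almost surely.
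\end{proof}

\begin{proposition}\label{criterion}
Suppose that every limit of irreducible characters is multiplicative. Then a character is extreme if and only if it is multiplicative, if and only if it is a limit of irreducible characters.
\end{proposition}

\begin{proof}
An extreme character is such a limit by Lemma \ref{ergodic}(1), and is therefore multiplicative. Conversely, let $\chi$ be multiplicative and write $\chi=(\chi'+\chi'')/2$. Apply Lemma \ref{ergodic}(1) to $\chi'$ and $\chi''$, and choose one of the two random characters by a fair coin. This gives a random multiplicative $\xi$ with mean $\chi$. Then
\begin{equation*}
\chi_n(\alpha)^2=(\delta\chi_{2n})(\alpha,\alpha)=\E\,\xi_n(\alpha)^2
\end{equation*}
for all $n$ and $\alpha$. So $\xi$ is constant, and $\chi'=\chi''$.
\end{proof}

\subsection{The classical towers}
For a basic tower let $V$ be the defining complex representation. Let $A=\{V,\overline V\}$ in the unitary case, and $A=\{V\}$ otherwise. For $a\in A$, the character of $a$ minus $\dim a$ defines a consistent sequence $X_a$ of elements of $\mc M(G_n)$. We have $\delta X_a=X_a\otimes1+1\otimes X_a$. So $\exp(\gamma X_a)$ is a multiplicative character for each $\gamma\geq0$.

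For $U(n)$, $SO(n)$ and $Sp(n)$, an \textit{elementary character} is a function $g\mapsto\prod F(z)$, with $z$ running over the eigenvalues of $V(g)$, where
\begin{equation*}
F(z)=(1-\alpha(z-1))^{-1},\quad\alpha>0,\qquad\text{or}\qquad F(z)=1+\beta(z-1),\quad0<\beta\leq\tfrac12.
\end{equation*}
In the unitary case we also include their complex conjugates, except for $\beta=\frac12$. We call $\alpha$ or $\beta$ the \textit{parameter}.

\begin{theorem}[\cite{edr}, \cite{voi}, \cite{boy1}, \cite{boy2}, \cite{oo1}, \cite{oo2}]\label{classical}
The extreme characters of these three towers are exactly the products
\begin{equation}\label{EV}
{\det}^m\cdot\exp\Bigl(\sum_{a\in A}\gamma_aX_a\Bigr)\cdot\prod_i\omega_i,
\end{equation}
where $\gamma_a\geq0$, the $\omega_i$ form a finite or countable multiset of elementary characters with summable parameters, and $m\in\Z$ in the unitary case, $m=0$ otherwise. \qed
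\end{theorem}

In the unitary case we have rewritten the usual formula by means of the identity $1+\beta(z-1)=z(1+(1-\beta)(z^{-1}-1))$. The expression \eqref{EV} is unique. Indeed, the restriction to a circle subgroup extends meromorphically to $\C^*$; its zeros and poles determine the $\omega_i$, and what remains determines $m$ and the $\gamma_a$. If the function $z\mapsto\hat\chi(\diag(z,1,\dotsc,1))$ of a unitary character has no zero on the unit circle, then $m$ is its winding number.

We write $K$ for the set of extreme characters of a basic tower. We write $K^0$ for the submonoid where $m=0$, and put $K^0=K$ for $S_n^+$.

\subsection{Free products}
Let $G_n=G_n^1*\dotsb*G_n^k$ be a free product of basic towers. The maps $\delta$ of the factors induce such a map for $G_n$, so Proposition \ref{criterion} applies to it. By \cite{wang1}, $\Irr(G_n)$ consists of the \textit{words} $\alpha_1\otimes\dotsb\otimes\alpha_r$, $r\geq0$. The letters are nontrivial irreducible representations of the factors, and adjacent letters belong to different factors. Each $\mc M(G_n^c)$ is a commutative subalgebra of $\mc M(G_n)$. Restriction to $G_n^c$ is a retraction $\pi_c$ onto it.

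The one-dimensional words form the group $\Gamma$, which does not depend on $n$. Its elements are multiplicative characters. For a color $\kappa=h\Gamma_c$, the map $\iota_\kappa(x)=hxh^{-1}$ is a well defined isometric homomorphism on $\mc M(G_n^c)$. If $h$ is the shortest element of its coset and $\alpha\neq\one$, then $h\alpha h^{-1}$ is a word with middle letter $\alpha$. Hence
\begin{equation}\label{disjoint}
\text{the sets }\ \iota_\kappa\bigl(\Irr(G_n^c)\setminus\{\one\}\bigr),\ \kappa\in\mc C,\ \text{ are pairwise disjoint.}
\end{equation}
The group $\Gamma$ acts on the colors, and $g\iota_\kappa(x)g^{-1}=\iota_{g\kappa}(x)$.

A \textit{twist} of $\alpha\in\Irr(G_n^c)$ is a representation $\alpha\otimes t$ with $t\in\Gamma_c$. A \textit{list} is an expression
\begin{equation}\label{list}
\iota_{\kappa_1}[\beta_1]\dotsb\iota_{\kappa_m}[\beta_m]\,g,\qquad d_{\beta_j}>1,\quad\kappa_j\neq\kappa_{j+1},\quad g\in\Gamma.
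\end{equation}

\begin{lemma}\label{lists}
Every list equals $[w]$ for a word $w$, whose letters of dimension greater than $1$ are twists of $\beta_1,\dotsc,\beta_m$, in this order. Conversely, given a word $w$ and a twist $\beta_j$ of each such letter, $[w]$ is equal to exactly one list with these $\beta_j$.
\end{lemma}

\begin{proof}
Write $\kappa_j=h_j\Gamma_{c_j}$. In \eqref{list} the element $h_j^{-1}h_{j+1}$ stands between $\beta_j$ and $\beta_{j+1}$. Absorb its first and last syllables into these letters if they belong to the same factors. If nothing remains, then $c_j\neq c_{j+1}$, since $\kappa_j\neq\kappa_{j+1}$. After doing the same at both ends we have a word.

Conversely, write each letter of $w$ as $\beta_jt_j$ or as $t_j$, with $t_j$ one-dimensional, and move the $t_j$ to the right by conjugation. Two consecutive $\beta_j$ from the same factor $c$ are separated by a nonempty word in $\Gamma$ which begins and ends outside $\Gamma_c$, so they receive different colors. Reading $w$ from the left recovers $\kappa_1,\kappa_2,\dotsc,g$ in turn.
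\end{proof}

\section{Products of irreducible characters}\label{sec:factor}

Throughout this section $(G_n)$ is a basic tower. We consider sequences
\begin{equation}\label{string}
x_N=\prod_j[\alpha_{N,j}],\qquad\alpha_{N,j}\in\Irr(G_N),
\end{equation}
where the number of terms is finite but may grow with $N$.

\subsection{Quantum permutations}
By \cite{ban}, the irreducible representations of $S_n^+$ are indexed by $r=0,1,2,\dotsc$. Their characters are $Q_r(\chi_u)$, where $\chi_u$ is the character of the defining representation and
\begin{equation*}
Q_r(2+w+w^{-1})=\sum_{|i|\leq r}w^i.
\end{equation*}
The $Q_r$ are monic of degree $r$, have all their roots in $(0,4)$, and are orthogonal for a measure on $[0,4]$. The dimensions are $Q_r(n)$.

If $|t-4|\leq n-4$, then $|t-s|\leq n-s$ for all $s\in[0,4]$. So $e_t[r]=Q_r(t)/Q_r(n)$ defines a contractive homomorphism $e_t:\mc M(S_n^+)\to\C$. For real $t\in[4,n]$ we have
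\begin{equation}\label{et}
0<e_t[r]\leq(t/n)^r.
\end{equation}
The $e_t$ with $4\leq t<n$ separate points. Indeed, $e_t(x)$ is analytic in the open disc, which contains $[0,4]$ as $n\geq9$, and there we can use orthogonality.

\begin{proof}[Proof of Theorem \ref{thmC}]
We show more generally that any limit $\chi$ of a sequence \eqref{string} has the form $\exp(\gamma X_u)$. Restriction from level $N$ to level $n$ sends $\chi_u$ to $\chi_u+N-n$. Let $R_N$ be the sum of the indices of the $\alpha_{N,j}$. For $4\leq t<n$,
\begin{equation*}
e_t(x_N|_n)=\prod_s\Bigl(1-\frac{n-t}{N-s}\Bigr)=\exp\Bigl(-(n-t)\frac{R_N}N\bigl(1+O(N^{-1})\bigr)\Bigr),
\end{equation*}
where $s$ runs over $R_N$ points of $(0,4)$. The left side tends to $e_t(\chi_n)>0$. So $R_N/N$ has a finite limit $\gamma$, and $e_t(\chi_n)=e^{\gamma(t-n)}$. Hence $\chi=\exp(\gamma X_u)$. These characters are multiplicative, and Proposition \ref{criterion} completes the proof.
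\end{proof}

Thus \eqref{EV} also describes the tower $S_n^+$, with no determinant and no elementary characters.

\subsection{Length}
Define a contractive homomorphism $e:\mc M(G_9)\to\C$ as follows. For $S_9^+$ take $e=e_7$. In the other cases let $e(x)=\hat x(g_0)$, where $V(g_0)$ has eigenvalues $i,-i,1,\dotsc,1$. For $x\in P(G_N)$, or for a character $x$, put
\begin{equation*}
\ell(x)=-\tfrac12\log\bigl|e(x|_9)\bigr|\in[0,\infty].
\end{equation*}
We write $\ell(\alpha)$ for $\ell([\alpha])$. The length is continuous, satisfies $\ell(xy)=\ell(x)+\ell(y)$, and is unchanged by twists.

\begin{lemma}\label{K0}
The length is finite on $K$, and $\ell(\exp(\gamma X_a))=\gamma$. There are constants $C_n$ such that every $\omega\in K^0$ satisfies
\begin{equation*}
\omega_n(\one)>0,\qquad\|\omega-1\|_n\leq C_n\ell(\omega).
\end{equation*}
A countable product of elements of $K^0$ with summable lengths lies in $K^0$.
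\end{lemma}

\begin{proof}
We have $e(X_a)=-2$. On an elementary character, $e$ takes the value $(1+2\alpha+2\alpha^2)^{-1}$ or $1-2\beta+2\beta^2$. The mass at $\one$ is at least $(1+\alpha)^{-d}$ or $(1-\beta)^d$, where $d=\dim V$. For $\exp(\gamma X_a)$ it is at least $e^{-\gamma d}$. Now use \eqref{EV}, together with $(xy)(\one)\geq x(\one)y(\one)$ and $\|xy-1\|\leq\|x-1\|+\|y-1\|$.
\end{proof}

We now come to the main result of the section. The constants $C_n$ may be enlarged, but depend only on $n$.

\begin{proposition}\label{balanced}
Suppose that the sequence \eqref{string} converges to a character $\chi$. Then $\chi\in K$. Moreover, after passing to a subsequence, there are twists $\beta_{N,j}$ of the $\alpha_{N,j}$ such that:
\begin{enumerate}
\item[(B1)] $\|[\beta_{N,j}]-1\|_n\leq C_n\ell(\beta_{N,j})$ for all $n\leq N$.
\item[(B2)] For any sets of indices $S_N$, the sequence $\prod_{j\in S_N}[\beta_{N,j}]$ is tight, and its limit points lie in $K^0$.
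\end{enumerate}
\end{proposition}

We call such twists \textit{balanced}.

\begin{proof}
For $S_n^+$ the first assertion was proved above. A nontrivial irreducible representation at level $n$ has $0<e\leq1-2/n$, which gives (B1). The value of $e_t$ on a subproduct is at least its value on $x_N$. So subproducts are tight by \eqref{et}, and (B2) follows.

Now let $G_n$ be classical, acting on $\mathbb F^n$ with $\mathbb F=\C$, $\R$ or $\mathbb H$. Let $G_n'$ be its commutator subgroup.

\textit{Step 1: a product formula.} Let $\varphi$ be a normalized irreducible character of $G_N$, let $g,h\in G_n$, and let $N>2n$. By Schur's lemma, $\varphi(g)\varphi(h)=\E\,\varphi(gkhk^{-1})$ for Haar distributed $k\in G_N$. Let $b$ be the upper left $n\times n$ corner of $k$. Conjugating by an element of $1\oplus G_{N-n}$, which commutes with $g$, we may replace the first $n$ columns of $k$ by the isometry $v:\mathbb F^n\to\mathbb F^{2n}$ with blocks $b$ and $(1-b^*b)^{1/2}$. Thus
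\begin{equation}\label{product}
\varphi(g)\varphi(h)=\E\,\varphi\bigl((g\oplus h)u_N\bigr),\qquad(g\oplus h)u_N=(g\oplus1)\bigl(1+v(h-1)v^*\bigr).
\end{equation}
Here $u_N\in G_{2n}'$ does not depend on $\varphi$. Since $b\to0$ in probability as $N\to\infty$, also $u_N\to1$. The formula is valid for all $n\geq1$ in the unitary case.

\textit{Step 2: $\chi$ is multiplicative.} Put $H=G'_{2n}$ and $\varphi_j=\varphi_{\alpha_{N,j}}$. Let $\nu_N$ be the measure on $\Irr(H)\setminus\{\one\}$ obtained by adding the restrictions of the $[\alpha_{N,j}]$. For $u\in H$,
\begin{equation*}
\sum_\rho\nu_N(\rho)\bigl(1-|\varphi_\rho(u)|\bigr)\leq\sum_j\bigl(1-|\varphi_j(u)|\bigr)\leq-\log|\hat x_N(u)|.
\end{equation*}
Given $\eta>0$, the right side is at most $\eta$ on a neighborhood $B$ of the identity, for all large $N$. The average of $|\varphi_\rho|$ over $B$ is less than $1$, because $H$ is connected and semisimple. By orthogonality it is also at most $|B|^{-1/2}/d_\rho$. There are finitely many $\rho$ of bounded dimension. So $\nu_N$ has bounded total mass, and gives mass at most $2\eta$ to the $\rho$ with $d_\rho\geq2|B|^{-1/2}$. Thus the $\nu_N$ are bounded and tight. By \eqref{product},
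\begin{equation*}
\sum_j\bigl|\varphi_j(g)\varphi_j(h)-\varphi_j(g\oplus h)\bigr|\leq\sum_\rho\nu_N(\rho)\,\E\|\rho(u_N)-1\|\longrightarrow0.
\end{equation*}
Hence $\hat\chi(g)\hat\chi(h)=\hat\chi(g\oplus h)$. By Proposition \ref{criterion}, $\chi\in K$. In particular $\sum_j\ell(\alpha_{N,j})\to\ell(\chi)<\infty$.

\textit{Step 3: the bound (B1).} The group $G_n'$ is compact, perfect, and simple modulo its center. So there is $M$ such that each of its elements is a product of at most $M$ conjugates of $g_0^{\pm1}$. Let $\rho\in\Irr(G'_n)$ be nontrivial, and suppose that $|\varphi_\rho(g_0)|>1-1/(2M^2)$. Then $\rho(g_0)$ is at distance less than $1/M$ from a unit scalar, in the normalized Hilbert--Schmidt norm. So every $\rho(g)$ is at distance less than $1$ from a unit scalar, and $|\varphi_\rho|>1/2$ everywhere. This contradicts $\int|\varphi_\rho|^2=d_\rho^{-2}\leq1/4$.

It follows that for $\alpha\in\Irr(G_N)$, the mass $\varepsilon'$ which $[\alpha]$ gives to nontrivial representations of $G_n'$ is at most $4M^2\ell(\alpha)$. This is (B1) for $SO(n)$ and $Sp(n)$.

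In the unitary case write $\varphi_\alpha(\diag(z,1,\dotsc,1))=\E z^m$, with $m$ a random integer. Choose the twist for which $0$ is a most likely value of $m$. By \eqref{product} with $n=1$, $|\E z^m|^2$ is an average of values of $\varphi_\alpha$ on $SU(2)$, so it is at least $1-2\varepsilon'$. Therefore
\begin{equation}\label{mode}
\PP(m=0)\geq\sum_r\PP(m=r)^2=\int_{|z|=1}|\E z^m|^2\geq1-2\varepsilon'.
\end{equation}
An irreducible representation of $U(n)$ which is trivial on $SU(n)$ is a power $\det^r$, and it contributes to the event $m=r$. So the total nontrivial mass at level $n$ is at most $3\varepsilon'$. This proves (B1).

\textit{Step 4: tightness.} It suffices to show that the measures $\sum_j[\beta_{N,j}]|_n$ on $\Irr(G_n)\setminus\{\one\}$ are bounded and tight. Indeed, a subproduct is the law of a random component of $\bigotimes\rho_j$, with independent $\rho_j$. With high probability only boundedly many $\rho_j$ are then nontrivial, and they lie in a fixed finite set.

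For $SO(n)$ and $Sp(n)$ this was shown in Step 2. In the unitary case boundedness follows from (B1), and Step 2 gives tightness modulo twists. It remains to control the integers $m_j$ of Step 3. Put $F_N(z)=\hat x_N(\diag(z,1,\dotsc,1))$, and let $m_j'$ be an independent copy of $m_j$. By \eqref{mode}, $\PP(m_j'=0)\geq\int|F_N|^2\geq c>0$ for large $N$. Hence
\begin{equation*}
c\sum_j\E(1-\cos\theta m_j)\leq\sum_j\E\bigl(1-\cos\theta(m_j-m_j')\bigr)\leq-\log|F_N(e^{i\theta})|^2.
\end{equation*}
Averaging over $|\theta|\leq2/R$ shows that $\limsup_N\sum_j\PP(|m_j|\geq R)\to0$ as $R\to\infty$. Twisting by $\det^r$ shifts $m$ by $r$, so this gives the required tightness.

\textit{Step 5: the determinant.} By Step 2, limit points of subproducts lie in $K$. Only the unitary case needs more. Call a term \textit{small} if $C_9\ell(\beta_{N,j})\leq1/2$. For such a term, $|\E z^{m_j}-1|\leq C_9\ell(\beta_{N,j})\leq1/2$ on the circle. So any product of small terms has winding number $0$ and is uniformly bounded away from $0$. Its limit points therefore lie in $K^0$.

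There are boundedly many other terms. Pass to a subsequence along which their number is constant and each converges, and twist each by a fixed power of $\det$ so that its limit lies in $K^0$. Their lengths are bounded below, so (B1) is preserved after enlarging $C_n$.
\end{proof}

\begin{remark}\label{uniquetwist}
Property (B2) for single terms already determines the twists for all large $N$. Indeed, suppose that $\beta_N$ and $\beta_N\otimes\det^{r_N}$ are both tight, with limit points in $K^0$. Then $r_N$ is bounded. Along a subsequence with $r_N=r$ we obtain $\omega\in K^0$ with $\omega\det^r\in K^0$, so $r=0$.
\end{remark}

\section{Colored paths}\label{sec:paths}

From now on $G_n$ is the free product. Put $\ell(x)=\sum_c\ell(\pi_cx)$. This is again continuous and additive, it vanishes on $\Gamma$, and $\ell(\iota_\kappa x)=\ell(x)$. We take the constants $C_n$ to be common to all factors.

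Consider a continuous map $f:[0,L]\to\ell^1(\mc C)$ with nondecreasing coordinates, $f(0)=0$ and $\sum_\kappa f_\kappa(t)=t$. An open interval is \textit{monochrome} if some $f_\kappa$ has slope $1$ on it, so that the other coordinates are constant there. Let $\mc U(f)$ be the union of the monochrome subintervals of $(0,L)$. Overlapping monochrome intervals have the same color, so each component of $\mc U(f)$ is monochrome.

\begin{definition}
A \textit{colored path} $p$ of length $L$ consists of a closed set $T\subset[0,L]$ containing $0$ and $L$, and characters $x_\kappa(s,t)\in K^0$ of the factor of $\kappa$, for $\kappa\in\mc C$ and $s\leq t$ in $T$. We require:
\begin{enumerate}
\item $x_\kappa(r,s)x_\kappa(s,t)=x_\kappa(r,t)$.
\item $\sum_\kappa\ell(x_\kappa(s,t))=t-s$.
\item $[0,L]\setminus T=\mc U(f_p)$.
\end{enumerate}
Here the \textit{trace} $f_p$ has coordinates $\ell(x_\kappa(0,t))$ for $t\in T$, and is affine on each \textit{gap}, i.e.\ on each component of $[0,L]\setminus T$.
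\end{definition}

Each gap $J=(s,t)$ has one color $\kappa_J$, and we put $\omega_J=x_{\kappa_J}(s,t)$.

\begin{proposition}\label{explicit}
Colored paths are in bijection with the data $(T,\kappa_J,\omega_J,\rho_{\kappa,a})$ of Theorem \ref{thmB}, through the formula
\begin{equation*}
x_\kappa(s,t)=\prod_{J\subset(s,t),\ \kappa_J=\kappa}\omega_J\cdot\exp\Bigl(\sum_a\int_{T\cap[s,t]}\rho_{\kappa,a}(r)\,dr\;X_a\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
Such data define a colored path by Lemma \ref{K0}. Conversely, let $p$ be given, and let $\omega$ be an elementary character. Cut $[s,t]$ at finitely many points of $T$ into gaps and intervals shorter than $\ell(\omega)$. By the uniqueness in \eqref{EV}, $\omega$ can occur only in the gaps. So the elementary factors of $x_\kappa(s,t)$ are exactly those of the relevant $\omega_J$.

The coefficient $\gamma_a$ of $x_\kappa(s,t)$ is at least the sum of those of the $\omega_J$, as one sees by removing finitely many gaps. Let $\mu_{\kappa,a}(s,t)\geq0$ be the difference. It is additive, and comparing lengths gives $\sum_{\kappa,a}\mu_{\kappa,a}(s,t)=|T\cap[s,t]|$. So it has a density $\rho_{\kappa,a}$ on $T$.
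\end{proof}

Fix an enumeration of the colors. All products over $\kappa$ are taken in this order.

\begin{lemma}\label{sort}
Let $y=\iota_{\kappa_1}(z_1)\dotsb\iota_{\kappa_m}(z_m)$, where the $z_j$ are probability vectors with $\|z_j-1\|_n\leq C_n\ell(z_j)<\infty$. Let $y^\kappa$ be the product of the $z_j$ of color $\kappa$. Then
\begin{equation*}
\Bigl\|y-\prod_\kappa\iota_\kappa(y^\kappa)\Bigr\|_n\leq C_n^2\sum_{\kappa\neq\kappa'}\ell(y^\kappa)\ell(y^{\kappa'}).
\end{equation*}
\end{lemma}

\begin{proof}
Sort the terms by adjacent transpositions. Each pair of terms of different colors is exchanged at most once, and $\|ab-ba\|\leq2\|a-1\|\|b-1\|$.
\end{proof}

A \textit{partition} of $p$ is a finite set $\Pi=\{0=t_0<\dotsb<t_m=L\}\subset T$. Its \textit{mesh} $|\Pi|$ is the largest length of an interval $(t_{i-1},t_i)$ which is not a gap, or $0$ if there is none. The mesh can be made at most $\eta$ by taking the nearest points of $T$ on both sides of each multiple of $\eta$. Put
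\begin{equation*}
\chi_\Pi=\prod_{i=1}^m\prod_\kappa\iota_\kappa\bigl(x_\kappa(t_{i-1},t_i)\bigr).
\end{equation*}
The inner products converge by Lemma \ref{K0}. If $\Pi\subset\Pi'$, apply Lemma \ref{sort} on each interval of $\Pi$, first to finitely many colors and then in the limit. This gives $\|\chi_\Pi-\chi_{\Pi'}\|_n\leq C_n^2L|\Pi|$. So $\chi_\Pi$ converges to a character $\chi_p$ as $|\Pi|\to0$, and
\begin{equation}\label{trotter}
\|\chi_p-\chi_\Pi\|_n\leq C_n^2L|\Pi|,\qquad\|\chi_p-1\|_n\leq C_nL,\qquad\ell(\chi_p)=L.
\end{equation}
This is the time-ordered product in Theorem \ref{thmB}. Restricting $p$ to $[s,t]$, for $s\leq t$ in $T$, gives characters $\chi_p(s,t)$ with $\chi_p(r,s)\chi_p(s,t)=\chi_p(r,t)$.

\begin{example}\hfill
\begin{enumerate}
\item For $S_n^+*S_n^+$ there are two colors, and a colored path is just its trace, an increasing curve $f$ in the plane. The character is the signature
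\begin{equation*}
\chi_p=\sum_{r\geq0}\ \sum_{c_1,\dotsc,c_r}\ \int_{t_1<\dotsb<t_r}df_{c_1}(t_1)\dotsb df_{c_r}(t_r)\;X_{c_1}\dotsb X_{c_r}.
\end{equation*}
\item For $U(n)*U(n)$, let $D$ be the determinant of the first factor, and $V$ the defining representation of the second. We have $[V]|_n=1+X_V/N$ at level $N$. So the words $(V\otimes D\otimes V\otimes D^{-1})^{\otimes N}$ converge to $\exp(X_V+DX_VD^{-1})$. This path uses two different colors belonging to the same factor.
\end{enumerate}
\end{example}

For short paths, the character determines the endpoints $x_\kappa(0,L)$ to first order.

\begin{lemma}\label{firstorder}
If $p,p'$ have length $L$ and $\chi_p=\chi_{p'}$, then
\begin{equation*}
\sum_\kappa\|x_\kappa(0,L)-x'_\kappa(0,L)\|_n\leq6C_n^2L^2.
\end{equation*}
\end{lemma}

\begin{proof}
For probability vectors, telescoping gives $\|\prod y_j-1-\sum(y_j-1)\|\leq\frac12(\sum\|y_j-1\|)^2$. Together with \eqref{trotter} for $\Pi=\{0,L\}$, this yields
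\begin{equation*}
\Bigl\|\chi_p-1-\sum_\kappa\iota_\kappa\bigl(x_\kappa(0,L)-1\bigr)\Bigr\|_n\leq\tfrac32C_n^2L^2.
\end{equation*}
Subtract the same estimate for $p'$. Away from $\one$ the terms have disjoint supports, by \eqref{disjoint}. Finally, the norm of a difference of probability vectors is at most twice the norm of its part away from $\one$.
\end{proof}

\section{Limits of words}\label{sec:words}

Let $w_N\in\Irr(G_N)$ be a convergent sequence of words. Then $\pi_c[w_N]$ is the product of the letters from the factor $c$, so it is a convergent sequence of the form \eqref{string}. In particular $\ell(w_N)$ has a finite limit $L$. After passing to a subsequence, we choose balanced twists in every factor. Lemma \ref{lists} then gives a list
\begin{equation*}
[w_N]=y_Ng_N,\qquad y_N=\iota_{\kappa_1}[\beta_1]\dotsb\iota_{\kappa_m}[\beta_m],
\end{equation*}
where we suppress the dependence of $\kappa_j,\beta_j,m$ on $N$.

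Lay out consecutive intervals of lengths $\ell(\beta_1),\dotsc,\ell(\beta_m)$, starting at $0$. Their endpoints are the \textit{cuts}. Let $f_N:[0,\infty)\to\ell^1(\mc C)$ start at $0$, move at unit speed in the direction $\kappa_j$ on the $j$-th interval, and stay constant afterwards. For $s\leq t$, let $y_N^\kappa(s,t)$ be the product of the $[\beta_j]$ of color $\kappa$ between the cuts nearest to $s$ and to $t$. In case of a tie we take the smaller cut.

\begin{definition}
The sequence $w_N$ \textit{converges to the pair} $(p,g)$, where $p$ is a colored path of length $L$ and $g\in\Gamma$, if it has balanced twists for which:
\begin{enumerate}
\item $g_N=g$ for large $N$.
\item $f_N\to f_p$ uniformly on $[0,L]$.
\item $y_N^\kappa(s,t)\to x_\kappa(s,t)$ for all $\kappa$ and all $s\leq t$ in $T$.
\end{enumerate}
\end{definition}

By Remark \ref{uniquetwist}, a sequence converges to at most one pair. Condition (2) implies that
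\begin{equation}\label{cuts}
\text{the distance from any }t\in[0,L]\setminus\mc U(f_p)\text{ to the nearest cut tends to }0.
\end{equation}
Otherwise $0<t<L$, and along a subsequence a single letter covers a fixed neighborhood of $t$. Its color is eventually constant, since $f_N$ converges in $\ell^1(\mc C)$, and so $t\in\mc U(f_p)$. This argument applies to any uniform limit of the $f_N$.

\begin{proposition}\label{existence}
If $[w_N]\to\chi$, then a subsequence of $w_N$ converges to a pair $(p,g)$. For any such pair, $\chi=\chi_pg$.
\end{proposition}

\begin{proof}
We first show that neither $g_N$ nor the colors escape to infinity. Put $\varepsilon_j=1-[\beta_j]|_9(\one)$. By (B1), $\sum_j\varepsilon_j$ is bounded. By (B2) and Lemma \ref{K0}, the $\varepsilon_j$ are uniformly bounded away from $1$ for large $N$. Hence
\begin{equation*}
\prod_j(1-\varepsilon_j)\geq c>0.
\end{equation*}
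So $[w_N]|_9$ has mass at least $c$ at $g_N$. Since it converges, $g_N$ takes finitely many values, and we may assume that $g_N=g$. Then $y_N\to\chi g^{-1}$.

Let $F\subset\Irr(G_9)$ be finite. By \eqref{disjoint}, the set $\mc C_F$ of colors $\kappa$ such that $\iota_\kappa(\alpha)\in F$ for some $\alpha\neq\one$ is finite. Expand $y_N|_9$ and keep only the terms in which exactly one letter is nontrivial. This gives
\begin{equation*}
y_N|_9(F^c)\geq c\sum_{j:\ \kappa_j\notin\mc C_F}\varepsilon_j.
\end{equation*}
Moreover $\ell(\beta_j)$ is at most a constant times $\varepsilon_j$. Indeed, $|e[\beta_j]|\geq1-2\varepsilon_j$ gives $\ell(\beta_j)\leq2\varepsilon_j$ when $\varepsilon_j\leq1/4$, and $\ell(\beta_j)$ is bounded in any case. So the total length of the letters with colors outside a large finite set is uniformly small.

By the Arzel\`a--Ascoli theorem we may now assume that $f_N\to f$ uniformly. Put $T=[0,L]\setminus\mc U(f)$. By (B2) and a diagonal argument, we may assume that $y_N^\kappa(s,t)$ converges for all $\kappa$ and all $s,t$ in a countable dense subset of $T$. By \eqref{cuts} and (B1), replacing $s,t$ by nearby points $s',t'\in T$ changes this product by at most $C_n(|s-s'|+|t-t'|)+o(1)$ in $\|\cdot\|_n$. So it converges for all $s\leq t$ in $T$. The limits $x_\kappa(s,t)$ lie in $K^0$ by (B2), and have length $f_\kappa(t)-f_\kappa(s)$. They form a colored path $p$ with trace $f$.

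Finally, suppose that $w_N$ converges to $(p,g)$, and let $\Pi$ be a partition of $p$. Split $y_N$ at the cuts nearest to the points of $\Pi$, and apply Lemma \ref{sort} to each piece. The error tends to $0$ on a gap. On any other interval it is at most $C_n^2(t_i-t_{i-1})^2+o(1)$. Hence $\|\chi g^{-1}-\chi_\Pi\|_n\leq C_n^2L|\Pi|$, and $\chi=\chi_pg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Every $\chi_pg$ satisfies (4), since $\iota_\kappa(x)=hxh^{-1}$ and $h$ is a product of powers of determinants. So (3) implies (4) by Proposition \ref{existence}. The extreme characters of the factors are multiplicative, so (4) implies (2). Proposition \ref{criterion} now shows that (1), (2) and (3) are equivalent.
\end{proof}

In particular, the extreme characters are exactly the $\chi_pg$, and they are closed under products.

\section{Uniqueness of the parameters}\label{sec:unique}

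We will recover $(p,g)$ from a random word with law $(\chi_pg)_N$. First we need to know what happens when two words are multiplied.

Let $v,v'$ be words at level $N$, written as lists, and let $h\in\Gamma$ be the final element of the list of $v$. Then $[v][v']$ is obtained by writing the letters of $v$, then those of $v'$ with their colors translated by $h$, and then the product of the two final elements. If the letters $a,b$ at the junction have different colors, or if one of them is absent, this is a list. Otherwise we say that \textit{fusion} occurs. A random component of $v\otimes v'$ is then obtained by replacing $a,b$ with a random component $\gamma$ of $a\otimes b$. The result is a list provided that $d_\gamma>1$.

Fusion occurs exactly when $a$ and $b$ belong to the same factor $c$, and the one-dimensional letters between them multiply to an element of $\Gamma_c$. This does not depend on the twists, and neither does $\|[\gamma]-[a][b]\|_n$.

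\begin{lemma}\label{junction}
Let $v_N,v_N'$ be random words which converge in probability to characters. On the event that fusion occurs, the probability that $d_\gamma=1$ tends to $0$, and $\|[\gamma]-[a][b]\|_n\to0$ in probability for every $n$.
\end{lemma}

\begin{proof}
The product $a\otimes b$ has at most one one-dimensional component, and $d_a,d_b\geq N-1$. This gives the first claim.

For the second, we may pass to a subsequence along which the words converge almost surely, and then fix an outcome. By Proposition \ref{balanced}, every subsequence on which fusion occurs has a further subsequence along which suitable twists of $a$ and $b$ converge to some $\omega,\omega'\in K$ of a fixed factor. The conditional mean of $[\gamma]$ then tends to $\omega\omega'$, which is extreme. By Lemma \ref{ergodic}(2), the conditional expectation of $\|[\gamma]-[a][b]\|_n$ tends to $0$. Dominated convergence finishes the proof.
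\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{explicit} and Section \ref{sec:words}, it remains to show that $\chi=\chi_pg$ determines $(p,g)$. Let $w_N$ be a random word with law $\chi_N$. We claim that every subsequence of levels has a further subsequence along which, almost surely, $[w_N]\to\chi$ and $(p,g)$ is the only pair to which a subsequence of $w_N$ can converge. Given two representations of $\chi$, we apply this to both of them. Proposition \ref{existence} then shows that they coincide.

Replacing $w_N$ by $w_Ng^{-1}$, we may assume that $g=1$. The case $L=0$ is clear. Fix an increasing sequence of partitions of $p$, with meshes less than $1/C_9$ and tending to $0$. Their union is dense in $T$.

For one such partition $\Pi=\{t_0,\dotsc,t_m\}$, let $v^1,\dotsc,v^m$ be independent words with laws $\chi_p(t_{i-1},t_i)_N$. Put $w^1=v^1$, and let $w^i$ be a random component of $w^{i-1}\otimes v^i$. Then $w^i$ has law $\chi_p(0,t_i)_N$, so we may take $w^m=w_N$. We make these constructions for all our partitions, independently given $w_N$. The characters involved are extreme, so all the words converge in probability by Lemma \ref{ergodic}(2).

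Pass to a subsequence along which these convergences, and the conclusions of Lemma \ref{junction}, hold almost surely. Fix an outcome, and suppose that a subsequence of $w_N$ converges to $(p'',g'')$. By Proposition \ref{existence} and a diagonal argument, we may assume that all the $v^i$ and $w^i$ converge to pairs as well.

\textit{The pieces.} Let $v^i$ converge to $(q_i,h_i)$. Then $\chi_{q_i}h_i=\chi_p(t_{i-1},t_i)$, so $q_i$ has length $t_i-t_{i-1}$. Write $z_{i,\kappa}$ for the character of color $\kappa$ which $q_i$ assigns to its whole interval.

If $(t_{i-1},t_i)$ is a gap $J$, then $[v^i]=\iota_{\kappa_J}[\lambda]$ with $[\lambda]\to\omega_J$. By Remark \ref{uniquetwist} this is its balanced list. So $h_i=1$ and $z_{i,\kappa}=x_\kappa(t_{i-1},t_i)$.

If it is not a gap, then by \eqref{trotter} both $\chi_{q_i}$ and $\chi_{q_i}h_i$ have mass greater than $1/2$ at $\one$, at level $9$. So again $h_i=1$, and Lemma \ref{firstorder} applies. Summing over $i$, we obtain
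\begin{equation}\label{close}
\Bigl\|\prod_{r<i\leq s}z_{i,\kappa}-x_\kappa(t_r,t_s)\Bigr\|_n\leq6C_n^2L|\Pi|\qquad(0\leq r\leq s\leq m).
\end{equation}

\textit{Concatenation.} For large $N$, a list for $w^i$ is obtained by concatenating those of $w^{i-1}$ and $v^i$, with at most one fusion. The new letter satisfies $[\gamma]-[a][b]\to0$, so it is tight with limit points in $K^0$. By Remark \ref{uniquetwist}, this is the balanced list of $w^i$.

By induction, the balanced list of $w_N$ is the concatenation of those of $v^1,\dotsc,v^m$, with at most $m-1$ fusions. Each fusion changes lengths and products by $o(1)$. It follows that $g''=1$, and that the trace of $p''$ is the concatenation of the traces of the $q_i$. In particular its coordinate $\kappa$ at time $t_s$ is $\ell(\prod_{i\leq s}z_{i,\kappa})$.

Letting $|\Pi|\to0$ in \eqref{close}, we find that $f_{p''}=f_p$ on a dense subset of $T$, hence on $T$. On a gap of $p$ all but one of the coordinates of $f_{p''}$ are then constant, by monotonicity. So $f_{p''}=f_p$ everywhere, and the two paths have the same set $T$.

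By \eqref{cuts}, $w_N$ has a cut at distance $o(1)$ from each $t_i$. It comes from a cut of the concatenated list before fusion. The letters between that cut and the $i$-th junction have total length $o(1)$, so their product tends to $1$ by (B1). Therefore
\begin{equation*}
x''_\kappa(t_r,t_s)=\prod_{r<i\leq s}z_{i,\kappa}.
\end{equation*}
Using \eqref{close} once more, we get $x''_\kappa(s,t)=x_\kappa(s,t)$ for $s,t$ in a dense subset of $T$. Both sides are continuous in $s$ and $t$ by Lemma \ref{K0}. Hence $p''=p$, which proves the claim.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof gives a description of convergence in the style of Vershik and Kerov. If $[w_N]\to\chi_pg$, then every subsequence of $w_N$ has a further subsequence which converges to the pair $(p,g)$. So the colored path is the limit shape of any sequence of words which approximates the character.

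Restriction to a factor forgets the order:
\begin{equation*}
\pi_c(\chi_pg)=\pi_c(g)\prod_{\kappa\in\Gamma/\Gamma_c}x_\kappa(0,L).
\end{equation*}
Thus the extreme characters of the free product with given restrictions to the factors are the ways of dividing the classical parameters among the colors and interleaving them in time, together with a choice of $g$ with prescribed images in the $\Gamma_c$.

Our method does not cover the classical symmetric groups as factors. The regular character of $S_\infty$ is a nontrivial idempotent, so its monoid of extreme characters has no finite additive length which satisfies the bound in Lemma \ref{K0}. A convergent word may then contain an unbounded number of letters which stay far from every one-dimensional character. We leave the classification open in that case.

\end{document}
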